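\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\newenvironment{Proof}[1][\unskip]{\begin{trivlist}\item[]{\bf Proof #1. }}{\hspace*{\fill}$\rule{.4\baselineskip}{.4\baselineskip}$\end{trivlist}}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nl}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\That}{\widehat{\mathcal{T}}}
\newcommand{\M}{\mathcal{M}}
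\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Existence and classification of small spikes\\[0.06in] in nonlocally coupled systems}\\[0.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study small localized solutions of convolution systems on $\R^n$ near a transcritical bifurcation of constant states. Scheel and Tao constructed spikes for $n\le5$ and symmetric kernels with second moments, leaving uniqueness open. We extend their result to kernels without symmetry, where spikes drift, and to kernels with heavy tails. We then classify \emph{all} small localized solutions for exponentially localized kernels with reflection symmetries, assuming neither positivity nor a variational structure. For $n\le5$, the spike is unique up to translation. For $n\ge7$ and kernels that are even in each variable, there is no spike. For $n=6$ and radial kernels, there is one or none, according to the sign of a cubic coefficient. Exponential localization is optimal for uniqueness: every subexponential weight admits a kernel with two-spike solutions. The main tool is a reduction of the system to an order-preserving scalar equation.
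\end{abstract}

\section{Introduction}\label{s:1}

Close to a bifurcation, a long-wavelength expansion replaces a nonlocally coupled system by a scalar differential equation. Justifying this replacement involves two tasks. One has to show that the predicted solutions persist, and that the expansion has not missed any others. We address both for the model problem
\begin{equation}\label{e:sys}
U+\K*U=\Nl(U;\mu),\qquad U(x)\in\R^k,\quad x\in\R^n,
\end{equation}
where $\K$ is a matrix-valued kernel and $\Nl$ describes a transcritical bifurcation at $U=0$, $\mu=0$. We call a solution \emph{localized} if it is bounded, not identically zero, and tends to zero as $|x|\to\infty$. Section \ref{s:mot} reviews earlier work. Hypotheses and results follow in Sections \ref{s:set} and \ref{s:res}.

\subsection{Motivation}\label{s:mot}

\paragraph{Nonlocal coupling --- existence.}
Our starting point is the main theorem of Scheel and Tao \cite{ST}. For $n\le5$, they obtain spikes of \eqref{e:sys} modeled on the ground state of $\Delta v-v+v^2=0$. They assume that $\K$ has second moments and a symmetry group that fixes only the origin. They suggest that heavier tails should lead to a fractional Laplacian, and that a drift or a variational structure could replace the symmetry. They also point out that their method gives no general uniqueness statement.

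\paragraph{Nonlocal coupling --- uniqueness.}
For $n=1$ and exponentially localized kernels in $W^{1,1}$, the center manifolds of Faye and Scheel \cite{FS} capture all small bounded solutions; see also \cite{BS,CS}. For $n\ge2$, spatial dynamics is available for local systems, within the class of radial solutions \cite{Srad}. Other results concern scalar variational problems with a Fourier multiplier close to the Laplacian. They give uniqueness among ground states, or near the limiting profile \cite{Len,CHS1,CHS2}. Nonexistence for supercritical scalar problems appears in \cite{CHS2,Hil}. None of these results classifies the small localized solutions of \eqref{e:sys} for $n\ge2$. Such solutions might, a priori, consist of many spikes, of shells, or of pieces living on different scales.

\paragraph{Positive coupling --- moving planes.}
In scalar elliptic equations, such configurations are excluded by the method of moving planes \cite{GNN}. The method extends to integral equations with positive, radially decreasing kernels; see \cite{CLO} and, for a recent instance, \cite{Hu}. It requires a comparison principle, which \eqref{e:sys} does not have. We will see that a comparison principle nevertheless holds at small amplitude, in suitable variables.

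\subsection{Setup --- kernels and nonlinearities}\label{s:set}

\paragraph{Linear coupling.}
Write $\T=I+\K*$ and $\That=I+\widehat\K$. Throughout, $\K\in L^1$, the kernel of $\That(0)$ is spanned by a vector $\e\ne0$, and the kernel of $\That(0)^T$ by $\e^*\neq0$. We set $P=\e(\e^*)^T$. The linear assumption in \cite{ST} is as follows.

\begin{Hypothesis}{(L)} We assume:
\begin{enumerate}
\item \emph{moments:} $|x|^2\K\in L^1$, and $S_{ij}=\int x_ix_j\la\e^*,\K\e\ra\,\rmd x$ is positive definite;
\item \emph{symmetry:} $\K$ is invariant under a group $\Gamma\subset\mathbf O(n)$ with $\mathrm{Fix}\,\Gamma=\{0\}$;
\item \emph{invertibility:} $\That(\xi)$ is invertible for $\xi\ne0$.
\end{enumerate}
\end{Hypothesis}
First moments then vanish. Since $S$ commutes with $\Gamma$, a linear change of $x$ achieves $S=2I$ without changing $\Gamma$. We always use this normalization.

Without symmetry, we look for traveling waves of $BU_t=\T U-\Nl(U;\mu)$, where $B$ is symmetric and positive definite, for instance $B=I$. They solve
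\begin{equation}\label{e:tw}
B(c\cdot\nabla)U+\T U=\Nl(U;\mu),\qquad c\in\R^n .
\end{equation}
For existence, we only need an assumption on the symbol.

\begin{Hypothesis}{(L$'$)} There are $c_0\in\R^n$, $0<s\le1$, and a continuous increasing function $\varrho$, with $\varrho(0)=0$ and $\varrho(\eps r)/\varrho(\eps)\to r^{2s}$ as $\eps\to0$ for each $r>0$, such that
\[
A(\xi):=-\That(\xi)-\rmi\la c_0,\xi\ra B
\]
is invertible for $\xi\ne0$, and $\varrho(|\xi|)A(\xi)^{-1}\to P$ as $\xi\to0$.
\end{Hypothesis}
The adjugate of $A(0)$ equals $a_0P$ for some $a_0\ne0$. The limit condition therefore says that
\begin{equation}\label{e:det0}
\det A(\xi)=a_0\,\varrho(|\xi|)(1+\rmo(1)).
\end{equation}
Taylor expansion shows that (L) implies (L$'$) with $c_0=0$ and $\varrho(r)=r^2$. Suppose instead that $\K$ has second moments but no symmetry, and that $b:=\la\e^*,B\e\ra\ne0$. The choice $c_0=b^{-1}\int x\la\e^*,\K\e\ra\,\rmd x$ makes $\xi=0$ a critical point of $\det A$. Up to normalizing $x$ and $\e^*$, Hypothesis (L$'$) then asks for a definite Hessian and for the absence of other real zeros. Hypothesis (L$'$) also covers $\K=-J$, for even probability densities $J\sim C|x|^{-n-2s}$. Here $\varrho$ behaves like $r^{2s}$ for $s<1$, and like $r^2|\log r|$ for $s=1$.

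For the classification, we strengthen (L).

\begin{Hypothesis}{(E)} Hypothesis (L) holds with a group $\Gamma$ generated by reflections, and $\rme^{\eta_0|x|}\K\in L^1$ for some $\eta_0>0$.
\end{Hypothesis}
Examples are exponentially localized kernels that are radial, or even in each variable. No regularity or sign is required of $\K$.

\paragraph{Transcritical bifurcation.} Our assumption on $\Nl$ is the one in \cite{ST}.

\begin{Hypothesis}{(TC)} For an integer $\ell>n/2$, $\Nl$ is of class $C^{\ell+3}$, with $\Nl(0;\mu)=0$ and $D_U\Nl(0;0)=0$. Moreover,
\[
\alpha:=\la\e^*,D_{\mu U}\Nl(0;0)\e\ra\ne0,\qquad \beta:=\tfrac12\la\e^*,D_{UU}\Nl(0;0)[\e,\e]\ra\ne0 .
\]
\end{Hypothesis}
Replacing $\mu$ by $\alpha\mu$ and $(\e,\e^*)$ by $(t\e,\e^*/t)$, we arrange that
\[
\alpha=1,\qquad\beta=-1,
\]
and consider $\mu>0$. The basic scalar example, with $\e=1$ and $\e^*=-1$, is
\begin{equation}\label{e:scalar}
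u-J*u+\mu u=u^2 .
\end{equation}

\paragraph{The limiting equation.} We rely on three known results.
\begin{itemize}
\item[(G1)] For $0<s\le1$ and $n<6s$, the equation $(-\Delta)^sv+v=v^2$ has a positive radial ground state $v_*\in\bigcap_mH^m$. The $L^2$-kernel of $(-\Delta)^s+1-2v_*$ is spanned by the $\partial_jv_*$; see \cite{Kw,Wei} for $s=1$ and \cite{FL,FLS} for $s<1$.
\item[(G2)] For $s=1$ and $n\le5$, every positive solution that tends to zero at infinity is a translate of $v_*$, which is radially decreasing and decays exponentially \cite{GNN,Kw}.
\item[(G3)] For $n\le5$, the equation $-\Delta v=v^2$ has no positive solution on $\R^n$ \cite{GS}.
\end{itemize}

\subsection{Existence and classification --- main results}\label{s:res}

\begin{Theorem}[existence of spikes]\label{t:ex}
Assume (L$'$), (TC), $n<6s$, and one of the following:
\begin{itemize}
\item[(a)] $s>1/2$ and $b=\la\e^*,B\e\ra\ne0$;
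\item[(b)] $c_0=0$ and $\K$ has the symmetry (L)(ii).
\end{itemize}
For small $\mu>0$, define $\eps$ by $\varrho(\eps)=\mu$. Then \eqref{e:tw} has a solution
\begin{equation}\label{e:ansatz}
U_*(x)=\mu\,(v_*\e+W)(\eps x),\qquad c=c_0+\frac{\mu}{\eps}\,q,
\end{equation}
with $\|W\|_{H^\ell}+|q|\to0$ as $\mu\to0$. In case (b), $c=0$ and $U_*$ is $\Gamma$-invariant. In case (a), $c=0$ if $c_0=0$ and the system is variational, that is, $\K(-x)^T=\K(x)$ and $\Nl$ is a gradient in $U$.
\end{Theorem}
Case (b) with $\varrho(r)=r^2$ recovers \cite[Thm.~1]{ST}; see also Remark \ref{r:drift}. The next result concerns all small localized solutions, with no assumption on their shape, energy, or scaling.

\begin{Theorem}[uniqueness of spikes]\label{t:un}
Assume (E), (TC), and $n\le5$. There are $r_0,\mu_0>0$ such that, for $0<\mu<\mu_0$, the localized solutions of \eqref{e:sys} with $\|U\|_\infty<r_0$ are precisely the translates of $U_*$.
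\end{Theorem}

In dimension six, the outcome depends on higher-order terms. For radial $\K$, expand $\Nl(U;0)=N_2[U,U]+N_3[U,U,U]+\ldots$ with symmetric multilinear forms, and set
\begin{equation}\label{e:b3}
R_0=-\lim_{\xi\to0}\Big(\That(\xi)^{-1}+\frac{P}{|\xi|^2}\Big),\qquad
\beta_3=\big\la\e^*,\,2N_2[\e,R_0N_2[\e,\e]]-N_3[\e,\e,\e]\big\ra .
\end{equation}

\begin{Theorem}[critical and supercritical dimensions]\label{t:hi}
Assume (E) and (TC). There are $r_0,\mu_0>0$ such that the following holds for $0<\mu<\mu_0$ and localized solutions of \eqref{e:sys} with $\|U\|_\infty<r_0$.
\begin{enumerate}
\item If $n\ge7$ and $\K$ is even in each variable, there is no such solution.
\item If $n=6$, $\K$ is radial, and $\beta_3>0$, there is no such solution.
\item If $n=6$, $\K$ is radial, and $\beta_3<0$, there is exactly one, up to translation. Uniformly in $x$, as $\mu\to0$,
\[
U(x)=\delta^2\big(Q(\delta x)\e+\rmo(1)\big),\qquad Q(x)=\Big(1+\frac{|x|^2}{24}\Big)^{-2},\qquad \delta^4=\frac{70\mu}{|\beta_3|}.
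\]
\end{enumerate}
\end{Theorem}
Spikes in dimension six thus have amplitude $\sqrt\mu$ rather than $\mu$. Both signs of $\beta_3$ occur. If $\widehat J=\rme^{-|\xi|^2}$ and the right-hand side of \eqref{e:scalar} is $u^2+c_3u^3$, then $\beta_3=1+c_3$.

One might hope that Theorem \ref{t:un} holds under Hypothesis (L) alone. It does not, and no weight weaker than an exponential suffices.

\begin{Theorem}[failure of uniqueness]\label{t:non}
Let $n\le5$, and let $\varpi\ge1$ be nondecreasing with $\log\varpi(r)=\rmo(r)$ as $r\to\infty$. There is a radial probability density $J$ with $\int(1+|x|^2)\varpi(|x|)J\,\rmd x<\infty$, and a sequence $\mu_j\searrow0$, for which \eqref{e:scalar} has localized solutions of size $\rmO(\mu_j)$ that are not translates of $U_*$.
\end{Theorem}

The proofs rest on convergence in norm of the rescaled resolvent of $\T$. Such convergence of multipliers is a familiar tool in long-wavelength limits \cite{FP,SW,ST}, and it leads quickly to Theorem \ref{t:ex}. The main new step starts from convergence in an exponentially weighted norm. At a length scale between that of the kernel and that of the spike, it turns \eqref{e:sys} into $-\Delta u=\F(u)$, with $\F$ small and exponentially localized. Applying a more slowly decaying resolvent produces an equation with a \emph{positive} kernel, on the whole space and on half spaces. Moving planes then apply.

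\paragraph{Outline.} Section \ref{s:2} contains the linear estimates, and Section \ref{s:3} the proof of Theorem \ref{t:ex}. We derive the order-preserving reduction and prove Theorem \ref{t:un} in Section \ref{s:4}. Theorems \ref{t:hi} and \ref{t:non} are proved in Sections \ref{s:5} and \ref{s:6}. Sections \ref{s:7} and \ref{s:8} give applications and open questions.

\paragraph{Notation.} We use $\widehat f(\xi)=\int\rme^{-\rmi\la\xi,x\ra}f\,\rmd x$ and $\la x\ra=(1+|x|^2)^{1/2}$, and identify convolution operators with their kernels. We set $Y_a=(a^2-\Delta)^{-1}$ and $Y=Y_1$. The space $X$ consists of bounded uniformly continuous functions, and $C_0\subset X$ of those that vanish at infinity. We write $\M_\eta$ for the convolution algebra of measures with $\|\nu\|_\eta=\int\rme^{\eta|x|}\rmd|\nu|<\infty$. A linear operator $\E$ is \emph{dominated} by a positive measure $\nu$ if $|\E z|\le\nu*|z|$ pointwise for all $z$. Products and convergent Neumann series of dominated operators are dominated by the corresponding products and series of measures.

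\section{Scalings and convergence of resolvents}\label{s:2}

Set $E_\mu=\mu^{-1}D_U\Nl(0;\mu)$, with limit $E_0=D_{\mu U}\Nl(0;0)$, so that $\la\e^*,E_0\e\ra=1$. Define
\[
L_\mu=\mu E_\mu-\T,\qquad h(U;\mu)=\mu E_\mu U-\Nl(U;\mu),\qquad h_\mu(V)=\mu^{-2}h(\mu V;\mu).
\]
Equation \eqref{e:sys} becomes $L_\mu U=h(U;\mu)$. As $\mu\to0$, we have $h_\mu\to h_0$ in $C^{\ell+1}_{\rm loc}(\R^k)$, where $h_0$ is quadratic and $\la\e^*,h_0(v\e)\ra=v^2$. With $U(x)=\mu V(\eps x)$ and $c$ as in \eqref{e:ansatz}, equation \eqref{e:tw} reads
\begin{equation}\label{e:fp}
V=G_{\mu,q}\,h_\mu(V),\qquad \widehat G_{\mu,q}(\xi)=\mu\big(A(\eps\xi)+\mu E_\mu-\rmi\mu\la q,\xi\ra B\big)^{-1}.
\end{equation}

\subsection{Uniform convergence of symbols}

\begin{Lemma}\label{l:sym}
Under the assumptions of Theorem \ref{t:ex}, let $|q|\le1$ in case (a), and $q=0$ in case (b). Then, uniformly in $\xi\in\R^n$ and $q$,
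\[
\widehat G_{\mu,q}(\xi)\to\widehat G_{0,q}(\xi):=\frac{P}{1+|\xi|^{2s}-\rmi b\la q,\xi\ra}\qquad\text{as }\mu\to0.
\]
\end{Lemma}
\begin{Proof}
It suffices to consider sequences $(\mu,q,\xi)$, with $\mu\to0$, along which $\zeta=\eps\xi$ either tends to zero or stays away from zero. Note that $\mu/\eps\to0$ if $s>1/2$, so that $c\to c_0$ in both cases (a) and (b).

Suppose $\zeta\to0$. Then $Z=\mu E_\mu-\rmi\mu\la q,\xi\ra B\to0$. The derivative of the determinant is given by the adjugate, so that
\begin{equation}\label{e:det}
\det(A(\zeta)+Z)=\det A(\zeta)+a_0\la\e^*,Z\e\ra+\rmo(|Z|),\qquad \adj(A(\zeta)+Z)\to a_0P .
\end{equation}
The modulus of $\varrho(|\zeta|)+\mu-\rmi\mu b\la q,\xi\ra$ is at least a constant times $\varrho(|\zeta|)+|Z|$. With \eqref{e:det0}, this gives
\[
\widehat G_{\mu,q}(\xi)=\frac{P+\rmo(1)}{1+\varrho(\eps|\xi|)/\varrho(\eps)-\rmi b\la q,\xi\ra}.
\]
Since $\varrho$ is monotone, $\varrho(\eps r)/\varrho(\eps)\to r^{2s}$ locally uniformly in $r\ge0$, and the quotient tends to infinity if $r\to\infty$. The claim follows in this case.

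Suppose $\zeta$ stays away from zero. The matrix to be inverted is $-(I+\rmi\la c,\zeta\ra B+\widehat\K(\zeta))+\rmo(1)$. Its inverse is bounded. For bounded $\zeta$, this follows from (L$'$). For $|\zeta|\to\infty$, it follows from $\widehat\K(\zeta)\to0$ and $|(I+\rmi tB)^{-1}|\le1$, $t\in\R$. Thus $\widehat G_{\mu,q}(\xi)=\rmO(\mu)$. Also $\widehat G_{0,q}(\xi)\to0$, since $|\xi|\to\infty$.
\end{Proof}

\subsection{Convergence of kernels in a weighted norm}

We now assume (E), and decouple the length scale from $\mu$.

\begin{Lemma}\label{l:tv}
For $\delta>0$ small and $E$ close to $E_0$, the symbol $\delta^2(\delta^2E-\That(\delta\xi))^{-1}$ is the Fourier transform of a measure $G_\delta^E\in\M_{1/2}$. Moreover, $\|G^E_\delta-YP\|_{1/2}\to0$ as $\delta\to0$ and $E\to E_0$.
\end{Lemma}
\begin{Proof}
\textbf{Step 1.} We bound the symbol $\widehat G$ on the complex region
\[
\Omega=\{\xi\in\mathbb C^n:\ |\Im\xi|\le\tfrac34+\tfrac18|\Re\xi|,\ \ \delta|\Im\xi|\le\eta_1\}.
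\]
On $\Omega$, we have $|1+\xi\cdot\xi|\ge C^{-1}\la\xi\ra^2$. As in \eqref{e:det}, for small complex $\zeta$,
\begin{equation}\label{e:detc}
\det(\delta^2E-\That(\zeta))=a_0(\delta^2+\zeta\cdot\zeta)+\rmo(\delta^2+|\zeta|^2).
\end{equation}
Hence $|\widehat G|\le C\la\xi\ra^{-2}$ on the part of $\Omega$ where $|\delta\xi|\le\rho$, for some small fixed $\rho$. Next choose $\eta_1\ll\rho$. On the rest of $\Omega$, the matrix $\That(\delta\xi)$ is close to $\That(\delta\Re\xi)$, and so has a bounded inverse. Altogether,
\begin{equation}\label{e:Gb}
|\widehat G(\xi)|\le C(\la\xi\ra^{-2}+\delta^2)\ \text{ on }\Omega,\qquad \widehat G(\xi)\to\frac{P}{1+\xi\cdot\xi}\ \text{ pointwise}.
\end{equation}

\textbf{Step 2.} Split $\K=\K_1+\K_2$, with $\K_1\in C_c^\infty$ and $\|\K_2\|_{\eta_0}<1/2$. The inverse $M=(I+\K_2-\delta^2E)^{-1}$ exists in $\M_{\eta_0}$, by a Neumann series. Since $\delta^2E-\T=-M^{-1}-\K_1$, we find
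\begin{equation}\label{e:par}
\widehat G(\xi)=-\delta^2\widehat M(\delta\xi)-f(\xi)\widehat M(\delta\xi),\qquad f(\xi):=\widehat G(\xi)\widehat\K_1(\delta\xi).
\end{equation}
Fix $\vartheta\in\R^n$ with $|\vartheta|=2/3$. For real $\xi$, the region $\Omega$ contains the ball of radius $C^{-1}\min(\la\xi\ra,\delta^{-1})$ around $\xi+\rmi\vartheta$. Cauchy's estimates, \eqref{e:Gb}, and the rapid decay of $\widehat\K_1$ give
\[
|\partial^m f(\xi+\rmi\vartheta)|\le C_m\la\xi\ra^{-2-|m|}
\]
for all multi-indices $m$, uniformly in $\delta$ and $E$. In a smooth dyadic decomposition of $f(\cdot+\rmi\vartheta)$, the kernel of the $j$th piece therefore has $L^1$-norm at most $C4^{-j}$. It also converges in $L^1$, by \eqref{e:Gb}. A finite sum of weights $\rme^{\la\vartheta,x\ra}$ dominates $\rme^{|x|/2}$. Hence the kernel of $f$ converges to $YP\widehat\K_1(0)$ in $\M_{1/2}$.

The measures with symbol $\widehat M(\delta\xi)$ are bounded in $\M_{1/2}$. They concentrate at the origin, with limiting mass $M_0=(I+\widehat\K_2(0))^{-1}$. Since translations are continuous in weighted $L^1$, \eqref{e:par} shows that $G^E_\delta\to-YP\widehat\K_1(0)M_0$. Finally, $P\That(0)=0$ gives $-P\widehat\K_1(0)M_0=P$.
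\end{Proof}

\begin{Remark}[regularity and decay]\label{r:dec}
Small bounded solutions of \eqref{e:sys} belong to $X$, since $\K*U$ does and $U\mapsto U-\Nl(U;\mu)$ is locally invertible. For fixed small $\mu>0$, Lemma \ref{l:tv} gives $L_\mu^{-1}\in\M_{\sqrt\mu/2}$. Suppose that $Z$ is bounded and solves $L_\mu Z=H(x)Z$, with $H(x)\to0$ at infinity. Split $H$ into a compactly supported part and a small part, and remove the latter by a Neumann series. This shows that $Z$ decays exponentially. The argument applies to localized solutions, and to bounded solutions of the linearization at them.
\end{Remark}

\section{Leading-order ansatz, drift, and corrections}\label{s:3}

The symbol in \eqref{e:fp} loses a derivative when differentiated in $q$. We compensate in the usual way, by contracting a ball of $H^\ell$ in the metric of $L^2$.

\begin{Proof}[of Theorem \ref{t:ex}]
We begin with case (a). Let $H^m_\perp$ consist of those $W\in H^m$ with $\int\la W,\e\ra\partial_jv_*=0$ for all $j$. Define
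\[
\Xi_\mu(W,q)=V-G_{\mu,q}h_\mu(V),\qquad V=v_*\e+W .
\]

\textbf{Step 1.} Since $s>1/2$, the map $\Xi_0$ is smooth on $H^\ell_\perp\times\R^n$, and $\Xi_0(0,0)=0$. With $\mathcal Y=(1+(-\Delta)^s)^{-1}$, its derivative at the origin is
\[
\cL(W,q)=W-\mathcal YP\,h_0'(v_*\e)W-b\,\mathcal Y(q\cdot\nabla v_*)\,\e .
\]
For $m=0$ and $m=\ell$, the operator $\cL:H^m_\perp\times\R^n\to H^m$ is a compact perturbation of $(W,q)\mapsto W$, which has index zero. If $\cL(W,q)=0$, then $W=w\e$ and
\[
((-\Delta)^s+1-2v_*)w=b\,q\cdot\nabla v_* .
\]
Testing with $q\cdot\nabla v_*$ gives $q=0$, and then $w=0$ by (G1). Thus $\cL$ is invertible for both values of $m$.

\textbf{Step 2.} Consider $\cL^{-1}(\cL-\Xi_\mu)$ on the ball $\mathcal B_r=\{\|W\|_{H^\ell}+|q|\le r\}$ in $H^\ell_\perp\times\R^n$. By Lemma \ref{l:sym} and (TC), $\Xi_\mu-\Xi_0\to0$ in $H^\ell$, uniformly on $\mathcal B_r$. Hence $\|\cL-\Xi_\mu\|_{H^\ell}\le Cr^2+\rmo(1)$ on $\mathcal B_r$. The ball is therefore invariant, for small $r$ and then small $\mu$.

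We next estimate Lipschitz constants in the norm of $L^2\times\R^n$. That of $\cL-\Xi_0$ is $\rmO(r)$, since $H^\ell\subset L^\infty$. That of $\Xi_\mu-\Xi_0$ is $\rmo(1)$. In the variable $W$, this follows from Lemma \ref{l:sym} and $h_\mu'\to h_0'$. In the variable $q$, we use
\[
\partial_{q_j}\widehat G_{\mu,q}=\rmi\xi_j\,\widehat G_{\mu,q}B\,\widehat G_{\mu,q},\qquad\mu\ge0 .
\]
By Lemma \ref{l:sym}, these multipliers converge in norm from $H^1$ to $L^2$, and $h_\mu(V)\to h_0(V)$ in $H^1$. Since $\mathcal B_r$ is complete in the weaker metric, there is a unique fixed point. As $r$ can be taken arbitrarily small, the fixed point tends to zero with $\mu$.

\textbf{Step 3.} In case (b), we set $q=0$ and repeat the argument on $\Gamma$-invariant functions. No function $\la\omega,\nabla v_*\ra$ with $\omega\ne0$ is invariant, since $\mathrm{Fix}\,\Gamma=\{0\}$. So $\cL$ is again invertible. In the variational case, we test \eqref{e:tw} with $c\cdot\nabla U_*$. The contributions of $\T$ and $\Nl$ vanish, leaving $\int\la B\,c\cdot\nabla U_*,c\cdot\nabla U_*\ra=0$. Since $0\ne U_*\in L^2$, we conclude that $c=0$.
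\end{Proof}

\begin{Remark}[transverse components and drift]\label{r:drift}
Under (L), the bound \eqref{e:Gb} holds for real $\xi$, with the same proof. Together with $|\That(\eps\xi)-\That(0)|\le C\min(1,\mu|\xi|^2)$, it gives $\That(0)\widehat G_{\mu,0}=\rmO(\mu)$. The component of $U_*$ transverse to $\e$ is thus $\rmO(\mu^2)$ in the rescaled $H^\ell$-norm.

The drift in case (a) cannot be avoided, even when first moments vanish. Take \eqref{e:scalar} with $\widehat J=(1-\rmi\xi_1^3)\rme^{-|\xi|^2}$. Testing with $\partial_1u$ gives $\int\xi_1^4\rme^{-|\xi|^2}|\widehat u|^2=0$, so there is no nontrivial stationary solution in $H^\ell$.
\end{Remark}

\section{Order-preserving reduction, moving planes, and uniqueness}\label{s:4}

In this section we assume (E) and (TC). The dimension is arbitrary until Section \ref{s:4.4}.

\subsection{Reduction to a scalar equation}

We shall reduce \eqref{e:sys} to an equation
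\begin{equation}\label{e:red}
-\Delta u=\F(u)
\end{equation}
of the following type.

\begin{Hypothesis}{(S)} The map $\F$ is of class $C^1$ from a ball $\{\|u\|_\infty<r\}$ in $X$ into $X$. It commutes with translations and with $\Gamma$, and $\F(0)=0$. Moreover:
\begin{enumerate}
\item all $\F'(u)$ are dominated by one measure $\nu$, with $\|\nu\|_{1/2}\le\theta$;
\item $|\F'(u)1-\F'(0)1|\le\nu'*|u|$ for some finite measure $\nu'$;
\item $\F(t)>0$ for constants $-r<t<0$, and the constant $\F'(0)1$ is negative.
\end{enumerate}
\end{Hypothesis}
Put $\e^\sharp=E_0^T\e^*$, so that $\la\e^\sharp,\e\ra=1$ and $PE_0U=\la\e^\sharp,U\ra\e$.

\begin{Lemma}\label{l:red}
Let $U$ be a localized solution for which $\delta:=(\|U\|_\infty+\mu)^{1/4}$ is small. Regard $U$ as a function of $\delta x$, and in this variable set $u=Y*\la\e^\sharp,U\ra$. Then $u$ solves an equation \eqref{e:red} satisfying (S), with $\theta\to0$ as $\delta\to0$. Moreover, $U=\Phi(u)$ for a map $\Phi$ that commutes with translations and with $\Gamma$, and $|U-u\e|\le\nu*|u|$.
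\end{Lemma}
\begin{Proof}
Write $G=G_\delta^{E_0}$. In the new variable, \eqref{e:sys} reads $U=G*(E_0U-\delta^{-2}\Nl(U;\mu))$. Equivalently,
\begin{equation}\label{e:elim}
U=u\e+\Rm(U),\qquad \Rm(U):=(G-YP)*E_0U-\delta^{-2}G*\Nl(U;\mu).
\end{equation}
Let $r=2|\e^\sharp|\delta^4$. For $\|U\|_\infty\le2|\e|r$, the derivative $\Rm'(U)$ is dominated by $\nu_0=C|G-YP|+C\delta^2|G|$. By Lemma \ref{l:tv}, $\|\nu_0\|_{1/2}\to0$. For arbitrary $u\in X$ with $\|u\|_\infty<r$, we can therefore solve \eqref{e:elim} by contraction. We obtain $U=\Phi(u)$, with
\[
\Phi'(u)z=z\e+\sum_{j\ge1}\Rm'(\Phi(u))^j(z\e).
\]
Since $-\Delta Y=I-Y$, the given solution satisfies \eqref{e:red} with $\F(u)=\la\e^\sharp,\Phi(u)\ra-u$. Property (i) and the bound on $U-u\e$ hold with $\nu=C\sum_{j\ge1}\nu_0^{*j}$. Property (ii) follows from the same series and $|\Rm'(U)Z-\Rm'(0)Z|\le C\delta^{-2}|G|*(|U||Z|)$.

For a constant $t$, the function $U=\Phi(t)$ is constant and $|U|\le C|t|$. Multiplying \eqref{e:elim} by $\delta^2\widehat G(0)^{-1}=\delta^2E_0-\That(0)$ gives
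\[
\That(0)U=\Nl(U;\mu)+\delta^2\F(t)E_0\e .
\]
Pairing with $\e^*$, we find $\delta^2\F(t)=-\la\e^*,\Nl(U;\mu)\ra$. Since $\Nl(U;\mu)=\rmO(\delta^4|t|)$, we obtain $\That(0)U=\rmO(\delta^4|t|)$ and $\la\e^\sharp,U\ra=t+\rmO(\delta^2|t|)$. Hence $U=t\e+\rmO(\delta^2|t|)$, and
\[
\delta^2\F(t)=t(t-\mu)+\rmO\big(\delta^2|t|(|t|+\mu)\big).
\]
This proves (iii).
\end{Proof}

\subsection{Recovering positivity}

Let $\Sigma$ be an open half space, and let $y\mapsto\bar y$ be the reflection at its boundary. An integral operator with kernel $J(x,y)$ that commutes with this reflection acts on odd functions through the kernel
\[
J^-(x,y)=J(x,y)-J(x,\bar y),\qquad x,y\in\Sigma .
\]
Kernels of this form compose as integral operators on $\Sigma$. In particular, $Y_a^-$ is the Dirichlet Green's function of $a^2-\Delta$. We fix $a=1/8$.

\begin{Lemma}\label{l:pos}
There is $\theta_0=\theta_0(n)>0$ with the following property. Let $\E$ be a linear operator on $X$, dominated by $\nu$, with $\|\nu\|_{1/2}\le\theta\le\theta_0$. Then there are linear operators $\J,\cS$ on $X$ such that, for $z,f\in X$,
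\[
-\Delta z=\E z+f\quad\Longrightarrow\quad z=\J z+\cS f .
\]
Moreover:
\begin{enumerate}
\item $\J$ has a kernel with $\frac12a^2Y_a(x-y)\le J(x,y)\le\frac32a^2Y_a(x-y)$;
\item if $\E$ commutes with the reflection at $\partial\Sigma$, then so does $\J$, and $J^-\ge\frac12a^2Y_a^->0$;
\item $\cS1\ge1$, and $\cS$ is dominated by a finite measure that depends only on $\nu$.
\end{enumerate}
\end{Lemma}
\begin{Proof}
\textbf{Step 1.} Let $g=\rme^{\Delta}$ and $m=\int_0^1\rme^{t\Delta}\rmd t$. Both lie in $\M_{1/2}$, and $I=g+m(-\Delta)$. Thus $z=gz+m\E z+mf$, and
\[
\E z=\E_1(gz+mf),\qquad \E_1:=\E(I-m\E)^{-1}.
\]
Here $\E_1$ is dominated by a measure of norm $\rmO(\theta)$ in $\M_{1/2}$. Inserting into $z=Y_a(a^2z+\E z+f)$, we obtain the stated identity, with
\begin{equation}\label{e:J}
\J=a^2Y_a+\big(I+(1-a^2)Y_a\big)Y\E_1g,\qquad \cS=Y_a(I+\E_1m).
\end{equation}
We used $Y_a=(I+(1-a^2)Y_a)Y$. Since $Y_a1=64$, assertion (iii) follows.

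\textbf{Step 2.} The operator $Y\E_1g$ has the kernel $H(x,y)=[Y\E_1g(\cdot-y)](x)$. Since $Y$ and $\nabla Y$ belong to $\M_{1/2}$, and $g$ is a Gaussian,
\[
|\partial_x^i\partial_y^jH(x,y)|\le C\theta\,\rme^{-|x-y|/2},\qquad|i|,|j|\le1 .
\]
In the situation of (ii), take $\Sigma=\{x_1>0\}$. The function $H^-$ is odd in $x_1$ and in $y_1$, and $|x-\bar y|\ge|x-y|$ on $\Sigma\times\Sigma$. Therefore
\[
|H^-(x,y)|\le C\theta\min(1,x_1)\min(1,y_1)\,\rme^{-|x-y|/2}.
\]
On the other hand,
\[
Y_{1/4}^-(x,y)=\int_0^\infty(4\pi t)^{-n/2}\,\rme^{-t/16-|x-y|^2/(4t)}\big(1-\rme^{-x_1y_1/t}\big)\,\rmd t .
\]
Restricting the integral to $1\le t-2|x-y|\le2$ gives
\[
Y^-_{1/4}(x,y)\ge C^{-1}\min(1,x_1)\min(1,y_1)\,\la x-y\ra^{-1-n/2}\,\rme^{-|x-y|/4}.
\]
Hence $|H^-|\le C\theta Y_{1/4}^-$. In the same way, $|H(x,y)|\le C\theta Y_{1/4}(x-y)$ on the whole space.

\textbf{Step 3.} The resolvent identity $(\frac1{16}-a^2)Y_aY_{1/4}=Y_a-Y_{1/4}$ holds on $\R^n$ and on $\Sigma$, and all kernels involved are positive. It gives $Y_{1/4}\le Y_a$ and $Y_aY_{1/4}\le CY_a$. The second term of $\J$ in \eqref{e:J} thus has a kernel bounded by $C\theta Y_a$, and by $C\theta Y_a^-$ on odd functions. This proves (i) and (ii).
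\end{Proof}

\subsection{Moving planes}

With Lemma \ref{l:pos} in hand, we follow the scheme of \cite{GNN}, in an integral form as in \cite{CLO}.

\begin{Proposition}\label{p:mp}
Assume (S) with $\theta\le\theta_0$. Let $0\ne u\in C_0$, $\|u\|_\infty<r$, solve \eqref{e:red}, and translate $u$ so that its supremum is attained at the origin when this supremum is positive. Then:
\begin{enumerate}
\item $u>0$;
\item $u$ is $\Gamma$-invariant, and $\la x,\omega\ra\,\partial_\omega u(x)\le0$ for the normal $\omega$ of each reflection in $\Gamma$;
\item $u(y)\le C\rme^{|x-y|/8}u(x)$ for all $x,y$, with $C=C(n)$;
\item for each $R$, $\sup_{|x-y|\le R}|u(y)/u(x)-1|\to0$ as $\theta\to0$, uniformly in $\F$ and $u$.
\end{enumerate}
\end{Proposition}
\begin{Proof}
Differences of values of $\F$ are given by averages of $\F'$ along segments. These averages are dominated by $\nu$, so Lemma \ref{l:pos} applies to them. Note also that $u\in C^1$.

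\textbf{Step 1: positivity.} Suppose that $t=\min u<0$. Then $z=u-t\ge0$ solves $-\Delta z=\E z+\F(t)$, where $\F(t)$ is a positive constant. Thus $z=\J z+\F(t)\cS1>0$, which is impossible at the minimum. Hence $u\ge0$. Taking $t=0$ gives $u=\J u>0$.

\textbf{Step 2: Harnack inequality.} Iterating $u=\J u$ shows that $u$ is comparable to $Y_a^{*(n+1)}*u$. The kernel $Y_a^{*(n+1)}$ is a multiple of $|x|^pK_p(a|x|)$, where $K_p$ is the modified Bessel function and $p=n/2+1$. Its logarithmic gradient has modulus $aK_{p-1}/K_p\le a$. This proves (iii), and then $|\Delta u|\le\nu*u\le C\theta u$. As $\theta\to0$, the functions $u(x+\cdot)/u(x)$ therefore converge locally uniformly, along subsequences, to positive harmonic functions. These are constant, which proves (iv).

\textbf{Step 3: the far field.} Let $\Gamma$ contain the reflection $x_1\mapsto-x_1$. For $\lambda\ge0$, let $\Sigma_\lambda=\{x_1<\lambda\}$, let $u^\lambda$ be the reflection of $u$ at $\partial\Sigma_\lambda$, and set $z_\lambda=u-u^\lambda$. Then
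\[
-\Delta z_\lambda=\E_\lambda z_\lambda,\qquad\E_\lambda=\int_0^1\F'(tu+(1-t)u^\lambda)\,\rmd t,
\]
and $\E_\lambda$ commutes with the reflection. Hence
\begin{equation}\label{e:zl}
z_\lambda(x)=\int_{\Sigma_\lambda}J_\lambda^-(x,y)z_\lambda(y)\,\rmd y,\qquad J^-_\lambda\ge\tfrac12a^2Y_a^- .
\end{equation}
Applying Lemma \ref{l:pos} to the constant $1$, with $f=-\E_\lambda1$, gives $\J_\lambda1=1+\cS_\lambda\E_\lambda1$. By (S)(ii), there is a finite measure $\nu''$, independent of $\lambda$, such that
\[
\J_\lambda1\le1+\F'(0)1+\nu''*(u+u^\lambda).
\]
The mirror image of $x\in\Sigma_\lambda$ has modulus at least $|x|$, and $\F'(0)1<0$. So there is $R$, independent of $\lambda\ge0$, with $\J_\lambda1<1$ on $\Sigma_\lambda\cap\{|x|\ge R\}$. Now suppose that $z_\lambda$ takes negative values in $\Sigma_\lambda$. At a point $x$ where its minimum is attained, \eqref{e:zl} gives $1\le\int_{\Sigma_\lambda}J^-_\lambda(x,y)\rmd y\le\J_\lambda1(x)$, and so $|x|<R$. We have shown that
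\begin{equation}\label{e:wmp}
z_\lambda\ge0\ \text{ on }\Sigma_\lambda\cap\{|x|<R\}\quad\Longrightarrow\quad z_\lambda\ge0\ \text{ on }\Sigma_\lambda .
\end{equation}

\textbf{Step 4: moving the plane.} Since $u>0$ and $u\in C_0$, \eqref{e:wmp} gives $z_\lambda\ge0$ on $\Sigma_\lambda$ for large $\lambda$. Let $\lambda_0\ge0$ be the smallest number such that this holds for all $\lambda\ge\lambda_0$. Suppose that $\lambda_0>0$ and $z_{\lambda_0}\not\equiv0$. By \eqref{e:zl}, $z_{\lambda_0}\ge\frac12a^2Y_a^-z_{\lambda_0}$. Thus $z_{\lambda_0}$ is positive on $\Sigma_{\lambda_0}$ and, by Hopf's lemma, has nonzero normal derivative on the boundary. Since $u\in C^1$, the hypothesis of \eqref{e:wmp} holds for $\lambda$ close to $\lambda_0$, a contradiction.

So either $u$ is symmetric about a plane $x_1=\lambda_0>0$, or $\lambda_0=0$. We argue in the same way from the opposite side. If both planes reach the origin, then $u$ is even in $x_1$. In all cases, $u$ is symmetric about some plane $x_1=\lambda_*$, and $z_\lambda\ge0$ on $\Sigma_\lambda$ for $\lambda>\lambda_*$. A second, parallel plane of symmetry would make $u$ periodic. Hence these inequalities are strict, by \eqref{e:zl}. The maximum of $u$ therefore lies on the plane, that is, $\lambda_*=0$. Since reflections generate $\Gamma$, this proves (ii).
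\end{Proof}

\subsection{Uniqueness in subcritical dimensions}\label{s:4.4}

\begin{Proof}[of Theorem \ref{t:un}]
Existence follows from Theorem \ref{t:ex}(b). For uniqueness, consider any sequence of localized solutions with $\|U_j\|_\infty+\mu_j\to0$. Let $u_j$ be given by Lemma \ref{l:red}, viewed again as a function of $x$, and centered as in Proposition \ref{p:mp}. Then $U_j=\Phi(u_j)$ is $\Gamma$-invariant. We pass to subsequences without further mention.

\textbf{Step 1: the amplitude.} Put $\tau_j^2=\|U_j\|_\infty+\mu_j$, and
\[
V_j=\tau_j^{-2}U_j(\cdot/\tau_j),\qquad v_j=\tau_j^{-2}u_j(\cdot/\tau_j).
\]
Then $V_j=G^{E_0}_{\tau_j}*\big(E_0V_j-\tau_j^{-4}\Nl(\tau_j^2V_j;\mu_j)\big)$, and the term in parentheses is bounded. By Lemma \ref{l:tv}, $V_j$ is uniformly close to $\e$ times a function with bounded Lipschitz constant. Since $\delta_j/\tau_j\to\infty$, the convolution defining $v_j$ is an approximate identity. Hence $V_j-v_j\e\to0$ uniformly. Arbitrary translates of $v_j$ converge locally uniformly, to bounded solutions $v\ge0$ of
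\[
-\Delta v+\lambda v=v^2,\qquad\lambda=\lim\mu_j/\tau_j^2 .
\]
If $\lambda=0$, then $v_j(0)=\max v_j\to1/|\e|$, contradicting (G3). Thus $\|U_j\|_\infty=\rmO(\mu_j)$.

We now repeat the scaling with $\tau_j^2=\mu_j$, so that $\lambda=1$ and $V_j=G_{\mu_j,0}h_{\mu_j}(V_j)$. By Lemma \ref{l:tv}, $\|V_j\|_\infty\le C\|V_j\|_\infty^2$, so the limit $v$ of $v_j$ is not zero. Any bounded solution $w\ge0$ of $-\Delta w+w=w^2$ satisfies $w=Y*w^2$. Therefore
\begin{equation}\label{e:gap}
w\equiv0\quad\text{or}\quad\sup w\ge1 .
\end{equation}
In particular, $v(0)\ge1$.

\textbf{Step 2: uniform decay.} Let $x_j$ be a point of largest modulus with $v_j(x_j)=1/2$. Suppose that $|x_j|\to\infty$ and $x_j/|x_j|\to\omega_\infty$. The limit $w$ of $v_j(x_j+\cdot)$ satisfies $w(0)=1/2$, and $w\le1/2$ on $\{\la x,\omega_\infty\ra>0\}$. Since $\mathrm{Fix}\,\Gamma=\{0\}$, some reflection in $\Gamma$ has a normal $\omega$ with $\la\omega,\omega_\infty\ra>0$. Then $\la x_j,\omega\ra\to\infty$, and Proposition \ref{p:mp}(ii) gives $\partial_\omega w\le0$ on all of $\R^n$. If $\partial_\omega w\equiv0$, then $w\le1/2$ everywhere, contradicting \eqref{e:gap}. Hence $-\partial_\omega w$ is a positive solution of the linearized equation. It follows that
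\[
\int|\nabla\psi|^2+\psi^2-2w\psi^2\ge0\qquad\text{for all }\psi\in C_c^1 .
\]
As is standard for stable solutions \cite{Far}, we choose $\psi=w\chi^3$, with a cutoff function $\chi$ for the ball of radius $R$. The equation for $w$ gives $\int w^3\chi^6\le9\int w^2\chi^4|\nabla\chi|^2$. By H\"older's inequality,
\[
\int w^3\chi^6\le C\int|\nabla\chi|^6\le CR^{n-6}.
\]
Letting $R\to\infty$ yields $w\equiv0$, a contradiction.

Thus $v_j\le1/2$ outside a fixed ball. By \eqref{e:gap}, all limits of translates $v_j(y_j+\cdot)$ with $|y_j|\to\infty$ vanish. Consequently $v\in C_0$, and $v_j\to v$ uniformly. By (G2), $v=v_*$.

\textbf{Step 3: local uniqueness.} If the theorem were false, there would be two such sequences $V_j\ne\tilde V_j$, with the same $\mu_j$. Both converge uniformly to $v_*\e$. Their difference solves $Z_j=\mathcal A_jZ_j$. By Lemma \ref{l:tv},
\[
\mathcal A_j\to\mathcal A:=YP\,h_0'(v_*\e)\qquad\text{in the operator norm on }C_0 .
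\]
The operator $\mathcal A$ is compact. Its fixed points decay exponentially, and so are of the form $\la\omega,\nabla v_*\ra\e$, by (G1). Hence $I-\mathcal A$ is invertible on $\Gamma$-invariant functions, and $Z_j=0$ for large $j$. This contradiction completes the proof.
\end{Proof}

\section{Pohozaev identities in higher dimensions}\label{s:5}

In this section, $\rmo(1)$ refers to the limit $\|U\|_\infty+\mu\to0$, and is uniform in $x$. Monotonicity will let us control error terms in Pohozaev identities despite the unbounded factor $x$.

\subsection{Supercritical dimensions}

\begin{Proof}[of Theorem \ref{t:hi}(i)]
We may take $\Gamma$ to be generated by the coordinate reflections. Let $U$ be a small localized solution, and let $u$ be given by Lemma \ref{l:red}, viewed as a function of $x$. By Proposition \ref{p:mp} and Remark \ref{r:dec},
\[
u>0,\qquad x\cdot\nabla u\le0,\qquad U=(\e+\rmo(1))u,
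\]
and $u$, $\nabla u$ decay exponentially. Abbreviate $h=h(U;\mu)=(h_0(\e)+\rmo(1))u^2$. The function $D=a_0^{-1}\det\widehat L_\mu$ is real and even. Cramer's rule gives
\[
D\widehat u=\widehat f,\qquad\widehat f:=a_0^{-1}(1+|\xi|^2/\delta^2)^{-1}\la\e^\sharp,(\adj\widehat L_\mu)\widehat h\ra .
\]
In the variable $\delta x$, the map $h\mapsto f$ is convolution with a measure that is bounded in $\M_{1/2}$. Its mass converges to $(\e^*)^T$. Proposition \ref{p:mp}(iii) and (iv) therefore give $f=(1+\rmo(1))u^2$. Since $x\cdot\nabla u$ has a sign,
\[
\int fu=(1+\rmo(1))\int u^3,\qquad\int f\,x\cdot\nabla u=-\Big(\frac n3+\rmo(1)\Big)\int u^3 .
\]
Let $\rmd\mathfrak m=(2\pi)^{-n}|\widehat u|^2\rmd\xi$. By Plancherel's theorem, the two left-hand sides equal $\int D\,\rmd\mathfrak m$ and $\frac12\int(\xi\cdot\nabla D-nD)\,\rmd\mathfrak m$. Hence
\begin{equation}\label{e:poh7}
\int D\,\rmd\mathfrak m=(1+\rmo(1))\int u^3,\qquad\int\xi\cdot\nabla D\,\rmd\mathfrak m=\Big(\frac n3+\rmo(1)\Big)\int u^3 .
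\end{equation}
By \eqref{e:detc} and evenness, there is a fixed $\rho>0$ such that $\xi\cdot\nabla D\le\frac{13}6D$ for $|\xi|\le\rho$. For $|\xi|\ge\rho$, we have $|D|+|\xi\cdot\nabla D|\le C\la\xi\ra$ and $|\widehat u|\le C\la\xi\ra^{-2}|\widehat h|$. This region thus contributes $\rmO(\int u^4)=\rmo(\int u^3)$ to both integrals in \eqref{e:poh7}. We conclude that $n/3\le13/6+\rmo(1)$, which is false for $n\ge7$.
\end{Proof}

\subsection{An exact reduction for radial kernels}

Now let $n=6$ and $\Gamma=\mathbf O(6)$. Since leading terms cancel in the Pohozaev identity, we need a reduction without linear errors.

\begin{Lemma}\label{l:fac}
There is $\eta>0$ such that, for small $\mu\ge0$,
\[
\widehat L_\mu(\xi)^{-1}=\frac{p\,(p^*)^T}{\kappa^2+|\xi|^2}+\widehat R_\mu(\xi),
\]
with $R_\mu$ bounded in $\M_\eta$. As $\mu\to0$, we have $\kappa^2=\mu(1+\rmo(1))$, $p\to\e$, $p^*\to\e^*$, and $\widehat R_\mu(0)\to R_0$.
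\end{Lemma}
\begin{Proof}
Near $\xi=0$, the symbol $\widehat L_\mu$ is an analytic function of $z=\xi\cdot\xi$. By \eqref{e:detc}, its determinant has a simple real zero $z=-\kappa^2$. The residue of $\widehat L_\mu^{-1}$ is a multiple of the adjugate. It thus has rank one and converges to $P$, and we write it as $p(p^*)^T$. The remainder $\widehat R_\mu$ is continuous in $\mu$. It is analytic and uniformly bounded in a tube $|\Im\xi|\le2\eta$, for small $\eta$. Let $M$ be as in \eqref{e:par}, with $\delta^2E=\mu E_\mu$, and let $m_\kappa=\int_0^1\rme^{t(\Delta-\kappa^2)}\rmd t$. Then
\[
\widehat R_\mu+\widehat M+p(p^*)^T\widehat m_\kappa=-\widehat L_\mu^{-1}\widehat\K_1\widehat M-p(p^*)^T\frac{\rme^{-\kappa^2-z}}{\kappa^2+z}.
\]
The left-hand side is analytic and bounded in the tube, and the right-hand side decays rapidly as $|\Re\xi|\to\infty$. Shifting contours shows that the common kernel is $\rmO(\rme^{-2\eta|x|})$. Since $M$ and $m_\kappa$ are bounded in $\M_\eta$, so is $R_\mu$.
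\end{Proof}

Expand $h(U;\mu)=h_2[U,U]+h_3[U,U,U]+\ldots$, with $\mu$-dependent forms. We scale $p,p^*$ so that $\la p^*,h_2[p,p]\ra=1$. Equation \eqref{e:sys} is then equivalent to
\[
U=up+R_\mu*h(U;\mu),\qquad(\kappa^2-\Delta)u=\la p^*,h(U;\mu)\ra .
\]
The first equation shows that $u$ is small and localized whenever $U$ is. Solving it by contraction, as in Lemma \ref{l:red}, leaves
\begin{equation}\label{e:rad}
-\Delta u+\kappa^2u=F(u).
\end{equation}
Set $\bar u(x)=\sup_y\rme^{-\eta|x-y|/4}|u(y)|$. Convolution with measures in $\M_\eta$ preserves bounds by $\bar u^j$ for $j\le4$. Taylor expansion therefore gives
\begin{equation}\label{e:F}
F(u)=u^2+2u\big\la p^*,h_2\big[p,R_\mu*(u^2h_2[p,p])\big]\big\ra+u^3\la p^*,h_3[p,p,p]\ra+\rmO(\bar u^4).
\end{equation}
The derivative of the remainder in a direction $z$ is $\rmO(\bar u^3\bar z)$.

In the variable $2\eta x$, equation \eqref{e:rad} satisfies (S), with $\theta=\rmO(r+\mu)$. Indeed, (i) and (ii) follow from the Neumann series as before, and (iii) follows from $F(t)=t^2+\rmO(|t|^3)$ and $\kappa>0$. By Proposition \ref{p:mp}, small localized solutions are, after translation, positive, radial, and nonincreasing. Parts (iii) and (iv) of that proposition, together with \eqref{e:F}, give
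\begin{equation}\label{e:Fpt}
F(u)=u^2+(\beta_3+\rmo(1))u^3\qquad\text{pointwise}.
\end{equation}

\subsection{The critical dimension}

Equation \eqref{e:Fpt} resembles the local double-power problem studied in \cite{MM,LR}, and the scaling below is the one familiar from there. The last step, which subtracts Pohozaev identities, follows \cite{AIIKN}.

\begin{Proof}[of Theorem \ref{t:hi}(ii) and (iii)]
Set $u=\delta^2v(\delta\,\cdot)$ and $\lambda=\kappa^2/\delta^2$, with a new parameter $\delta>0$. Equation \eqref{e:rad} becomes
\begin{equation}\label{e:v6}
-\Delta v+\lambda v=v^2+\delta^2\rho(v),
\end{equation}
where $\rho(v)$ is $\delta^{-6}(F(u)-u^2)$ in the new variable. Testing with $\Lambda v:=2v+x\cdot\nabla v$ gives
\begin{equation}\label{e:poh6}
\lambda\int v^2+\delta^2\int\rho(v)\Lambda v=0 .
\end{equation}

\textbf{Step 1: the sign condition.} For a small localized solution, we choose $\delta^2=u(0)$. By \eqref{e:Fpt}, $\rho(v)=(\beta_3+\rmo(1))v^3$, and $x\cdot\nabla v\le0$. Hence \eqref{e:poh6} reads
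\[
\lambda\int v^2+\tfrac12(\beta_3+\rmo(1))\,\delta^2\int v^4=0 .
\]
This proves (ii). From now on, $\beta_3<0$. Since $v\le1$, we obtain $\lambda\le C\delta^2$. By the radial differential equation, $v\to Q$ in $C^1_{\rm loc}$, where $Q$ is the radial solution of $-\Delta Q=Q^2$ with $Q(0)=1$.

\textbf{Step 2: uniform decay.} We claim that $v\le C\la x\ra^{-7/2}$. With $r=|x|$, the function
\[
\cP(r)=r^6\big(\tfrac12v'^2+\tfrac13v^3-\tfrac12\lambda v^2\big)+2r^5vv'
\]
vanishes at $0$ and at $\infty$, and $\cP'=-r^5(\lambda v^2+\delta^2\rho\Lambda v)$. Integrating from infinity, and using $\rho\,v'\ge0$, we find
\begin{equation}\label{e:out}
\cP(r)\ge\int_r^\infty t^5v^2(\lambda-C\delta^2v^2)\,\rmd t .
\end{equation}
To integrate from zero, note that
\[
\int_0^rt^5v^3\Lambda v\,\rmd t\ge\frac12\int_0^rt^5v^4\,\rmd t,\qquad\int_0^rt^6v^3|v'|\,\rmd t\le\frac32\int_0^rt^5v^4\,\rmd t .
\]
It follows that
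\begin{equation}\label{e:in}
\cP(r)\ge-\lambda\int_0^rt^5v^2\,\rmd t+\frac{|\beta_3|}4\delta^2\int_0^rt^5v^4\,\rmd t .
\end{equation}
Fix $R$ large. In the limit considered, $Rv'(R)/v(R)<-7/2$ and $R^2v(R)<1$. Suppose there is a first radius $r_1>R$ at which $rv'/v=-7/2$. On $[R,r_1]$, we have $v\le v(R)(R/r)^{7/2}$, and so
\[
\cP(r_1)\le r_1^4v(r_1)^2\big(\tfrac{49}8-7+\tfrac13\big)<0 .
\]
On the other hand, $\int_0^{r_1}t^5v^2$ is bounded above and $\int_0^{r_1}t^5v^4$ is bounded below, independently of $R$. By \eqref{e:in}, there is $c_1>0$, independent of $R$, such that $\cP(r_1)\ge0$ if $\lambda\le c_1\delta^2$. If $\lambda\ge c_1\delta^2$, then \eqref{e:out} gives $\cP(r_1)\ge0$, provided $R$ was chosen with $CQ(R)^2<c_1$. Thus $r_1$ does not exist, and the claim follows.

\textbf{Step 3: function spaces.} Let $X_m$ be the space of continuous radial functions with $\la x\ra^mv$ bounded. The kernels of $Y_{\sqrt\lambda}$ and $\nabla Y_{\sqrt\lambda}$ are bounded by $C|x|^{-4}$ and $C|x|^{-5}$, uniformly in $\lambda\ge0$. For $f$ bounded in $X_7$, therefore,
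\begin{equation}\label{e:Yb}
|Y_{\sqrt\lambda}f|\le C\la x\ra^{-4},\qquad|\nabla Y_{\sqrt\lambda}f|\le C\la x\ra^{-5}.
\end{equation}
As operators from $X_7$ to $X_{7/2}$, the $Y_{\sqrt\lambda}$ are compact and continuous in norm on $\lambda\ge0$. By \eqref{e:F}, $\rho$ and its derivative are uniformly bounded from bounded sets of $X_{7/2}$ into $X_7$. Moreover, if $\delta,\mu\to0$, and if $v\to Q$ and $\varphi\to\varphi_0$ in $X_{7/2}$, then
\begin{equation}\label{e:rho}
\rho(v)\to\beta_3Q^3,\qquad\rho'(v)\varphi\to3\beta_3Q^2\varphi_0\qquad\text{locally uniformly}.
\end{equation}
The bounds \eqref{e:Yb} justify dominated convergence in all integrals below. With $Z=\Lambda Q$, integration by parts and the Beta integral give
\begin{equation}\label{e:int}
\int QZ=-\int Q^2,\qquad\int Q^3Z=\frac12\int Q^4,\qquad\int Q^2=35\int Q^4 .
\end{equation}
By Step 2 and \eqref{e:Yb}, the solutions of Step 1 converge to $Q$ in $X_{7/2}$. Equation \eqref{e:poh6} then gives
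\begin{equation}\label{e:70}
\kappa^2/\delta^4=\lambda/\delta^2\to|\beta_3|/70 .
\end{equation}
This proves the asymptotics stated in (iii).

\textbf{Step 4: existence.} The operator $I-2Y_0Q$ on $X_{7/2}$ is Fredholm of index zero. Its kernel consists of regular radial solutions of $-\Delta w=2Qw$, and so is spanned by $Z$. Its range is $\{w:\int QZw=0\}$. Choose a radial $\chi\in C_c^\infty$ with $\int\chi Z=1$. Then $\int QZ\,Y_0\chi=1/2$, and $Z(0)=2$. Thus $(w,\sigma)\mapsto w-2Y_0(Qw)-\sigma Y_0\chi$ is invertible on $\{w(0)=0\}\times\R$. For small $\mu$ and $\delta^4\in[35,140]\,\kappa^2/|\beta_3|$, we can therefore solve
\[
v=Y_{\sqrt\lambda}\big(v^2+\delta^2\rho(v)+\sigma\chi\big),\qquad v(0)=1,
\]
by contraction. The solution $(v,\sigma)$ is continuous in $\delta$, and tends to $(Q,0)$ as $\mu\to0$. Testing with $\Lambda v$, and using \eqref{e:rho} and \eqref{e:int}, we find
\[
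-\frac{\sigma}{\delta^2}(1+\rmo(1))=\Big(\frac{35\kappa^2}{\delta^4}-\frac{|\beta_3|}2\Big)\int Q^4+\rmo(1).
\]
The right-hand side has opposite signs at the ends of the interval. Hence $\sigma=0$ for some $\delta$, which gives a solution of \eqref{e:v6}.

\textbf{Step 5: uniqueness.} Suppose there are two distinct centered solutions, along a sequence $\mu\to0$. By \eqref{e:70}, the ratio of their amplitudes tends to one. We may thus rescale both with the same $\delta$, obtaining $v_1,v_2\to Q$ in $X_{7/2}$. The function $\varphi=(v_1-v_2)/\|v_1-v_2\|_{X_{7/2}}$ solves
\[
\varphi=Y_{\sqrt\lambda}\big((v_1+v_2)\varphi+\delta^2\bar\rho'\varphi\big),
\]
where $\bar\rho'$ is the average of $\rho'$ between $v_1$ and $v_2$. By compactness, a subsequence converges to $tZ$, with $t\ne0$. Subtracting the identities \eqref{e:poh6} for $v_1$ and $v_2$ gives
\[
\frac{\lambda}{\delta^2}\int(v_1+v_2)\varphi+\int(\bar\rho'\varphi)\Lambda v_1+\int\rho(v_2)\Lambda\varphi=0 .
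\]
We pass to the limit and divide by $t$. Differentiating the identity $\int v^3\Lambda v=\frac12\int v^4$ shows that $\int(3Q^2Z^2+Q^3\Lambda Z)=2\int Q^3Z$. Hence
\[
0=\frac{|\beta_3|}{35}\int QZ+2\beta_3\int Q^3Z=-2|\beta_3|\int Q^4,
\]
a contradiction.
\end{Proof}

\section{Two-spike solutions for subexponential kernels}\label{s:6}

A faint, distant shell in the kernel dominates the exponentially weak interaction between two spikes, and can hold them at a fixed distance. We make this precise through a finite-dimensional reduction in the manner of \cite{FW}.

\begin{Proof}[of Theorem \ref{t:non}]
\textbf{Step 1: a single spike.} For now, let $J$ be a compactly supported radial probability density. After a dilation of $x$, Hypotheses (E) and (TC) hold for \eqref{e:scalar}, with any $\ell$. Fix $\mu$ small, and let $u$ be the radial spike. It is positive, since $u=(1+\mu-J*)^{-1}u^2$. We may assume that $\mu/2\le u(0)\le\|u\|_\infty\le2v_*(0)\mu<1/8$. By Remark \ref{r:dec}, both $u$ and $\nabla u$ decay exponentially, as do all bounded solutions of the linearized equation. The norm convergence in Step 3 of Section \ref{s:4.4} shows that these solutions form a space of dimension at most $n$. They are therefore spanned by the $\partial_iu$.

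Let $e_1$ be the first coordinate vector, and put
\[
u_\pm=u(\cdot\mp de_1),\qquad u_d=u_++u_-,\qquad\psi_d=\partial_1u_+-\partial_1u_-,\qquad\cL_d=1+\mu-J*{}-2u_d .
\]
We work with functions in $C_0$ that are even in each variable. We claim that
\[
(w,\sigma)\mapsto\Big(\cL_dw-\sigma\psi_d,\ \int w\psi_d\Big)
\]
is invertible for large $d$, with a uniform bound on the inverse. The map has index zero, because $(1+\mu-2u_d)^{-1}J*$ is a compact perturbation of the contraction $(1+\mu)^{-1}J*$. Suppose that $d\to\infty$ and $\|w\|_\infty+|\sigma|=1$, while the image tends to zero. Testing with $\psi_d$ gives $\sigma\to0$. The functions $J*w$ are equicontinuous. Hence a subsequence of $w(\cdot+de_1)$ converges locally uniformly to a bounded solution of the linearization at $u$. The limit is even in $x_2,\ldots,x_n$ and orthogonal to $\partial_1u$, so it vanishes. Thus $u_dw\to0$ uniformly. Inverting $1+\mu-J*$ gives $w\to0$, a contradiction.

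\textbf{Step 2: adding a shell.} Let $\chi_R$ be the uniform probability density on the shell $\Omega_R=\{R<|x|<R+1\}$, and let $t=R^{-n-2}/\varpi(R+1)$. We claim that, for large $R$ and every radial $J'$ with
\begin{equation}\label{e:J'}
\|J'-(1-t)J-t\chi_R\|_{L^1}\le t^2,
\end{equation}
equation \eqref{e:scalar} with kernel $J'$ has a solution $u_d+w$, where $d=R/2+\rmO(1)$ and $\|w\|_\infty=\rmO(t)$. Here and below, constants depend on $J$ and $\mu$, but not on $R$ or $J'$.

For $2d=R+\tau$ with $\tau$ bounded, we solve
\[
\cL_dw-(J'-J)*(u_d+w)-2u_+u_--w^2=\sigma\psi_d,\qquad\int w\psi_d=0 .
\]
Since $\log t=\rmo(R)$, Step 1 and the contraction principle give a solution with $\|w\|_\infty+|\sigma|=\rmO(t)$, continuous in $d$. It remains to achieve $\sigma=0$, and we test with $\partial_1u_+$. The term $\int((J'-J)*u_+)\partial_1u_+$ vanishes by parity. Setting $I(r)=(\chi_R*u*u)(re_1)$, we obtain, for some $c_1>0$,
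\[
\sigma\big(\|\partial_1u\|_{L^2}^2+\rmo(1)\big)=t\,I'(R+\tau)+\rmO(t^2+\rme^{-c_1R}).
\]
As $R\to\infty$, dominated convergence gives
\[
|\Omega_R|\,I'(R+\tau)\to\Psi'(\tau),\qquad\Psi(\tau):=\int_{0<x_1<1}(u*u)(\tau e_1-x)\,\rmd x .
\]
The function $\Psi$ is positive and vanishes at $\pm\infty$, so $\Psi'$ takes both signs. Moreover, $t^2+\rme^{-c_1R}=\rmo(t/|\Omega_R|)$. Thus $\sigma$ changes sign on a fixed interval of values $\tau$, which proves the claim.

\textbf{Step 3: iteration.} Start with any compactly supported radial probability density $J_1$. Given $J_j$, choose $\mu_j<1/j$ as in Step 1, smaller than $\mu_{j-1}$. Then choose $R_j\ge2^j/\sqrt{\mu_j}$ so large that Step 2 applies with $\|w\|_\infty\le\mu_j/8$, and that $t_j\le t_{j-1}^2/4$. Set $J_{j+1}=(1-t_j)J_j+t_j\chi_{R_j}$.

The $J_j$ converge in $L^1$ to a radial probability density $J\le J_1+\sum_jt_j\chi_{R_j}$. The choice of $t_j$ gives $\int(1+|x|^2)\varpi J<\infty$. Also,
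\[
\|J-J_{j+1}\|_{L^1}\le2\sum_{i>j}t_i\le t_j^2,
\]
so \eqref{e:J'} holds at every stage, with $J'=J$. We obtain localized solutions of size $\rmO(\mu_j)$ that exceed $\mu_j/4$ at two points $\pm d_je_1$, with $d_j\sqrt{\mu_j}\to\infty$. By \eqref{e:ansatz}, they are not translates of $U_*$ for large $j$.
\end{Proof}

\section{Applications}\label{s:7}

\paragraph{Neural fields.}
Consider stationary states $u=J*S(u;\mu)$, with a smooth firing rate $S$, normalized so that $S(0;\mu)=0$ and $S_u(0;0)=\int J=1$. As in \cite{ST}, the substitution $U=S(u;\mu)$ leads to \eqref{e:sys}, with $\K=-J$. Let $J$ be radial and exponentially localized, with $\widehat J(\xi)<1$ for $\xi\ne0$ and $\int|x|^2J>0$. Then (E) holds, even if $J$ changes sign. Near a generic transcritical bifurcation and for $n\le5$, Theorem \ref{t:un} excludes small bound states of several bumps. Theorem \ref{t:non} shows that such states can appear for purely excitatory kernels with subexponential tails.

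\paragraph{Reaction-diffusion systems.}
The classification also applies to local systems $D\Delta u+f(u;\mu)=0$, with $D$ invertible and $f(0;\mu)=0$. For large $m$, the map $u\mapsto U=u+m^{-2}D^{-1}f(u;\mu)$ is a local diffeomorphism, and the system becomes $u=m^2Y_m*U$. Multiplying by $I+m^{-2}D^{-1}f_u(0;0)$, we obtain \eqref{e:sys}, with
\[
\That(\xi)=\frac{|\xi|^2I-D^{-1}f_u(0;0)}{m^2+|\xi|^2}.
\]
Hypothesis (E) holds, with $\Gamma=\mathbf O(n)$, if $z=0$ is a simple root of $\det(zD-f_u(0;0))$ and there is no positive root. Near a generic transcritical bifurcation, all small localized solutions on the side $\mu>0$ are then radial, without any cooperativity assumption on $f$. In this situation, the restriction to radial functions in \cite{Srad} loses no small localized solutions.

\section{Discussion}\label{s:8}

For radial, exponentially localized kernels, Theorems \ref{t:un} and \ref{t:hi} determine the small localized solutions in every dimension, apart from the degenerate case $n=6$, $\beta_3=0$. Several questions are not settled here.

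\paragraph{Kernels without reflections.}
Reflections are needed only for moving planes and its consequences. The reduction, positivity, and the Harnack inequality do not use them. We do not know whether Theorem \ref{t:un} holds for $n\ge2$ and $\Gamma=\{\pm\mathrm{id}\}$, or for drifting spikes. In these cases, we have only the local uniqueness provided by the contraction in Section \ref{s:3}.

\paragraph{The critical dimension.}
For $n=6$, we used radial symmetry in Lemma \ref{l:fac} and in the decay estimate. We expect an analogous sign condition for anisotropic kernels, but have not proved it.

\paragraph{Very heavy tails.}
For $s\le1/2$, the drift is no longer of lower order than the diffusion, and Theorem \ref{t:ex} still requires symmetry.

\paragraph{Tails with a sign.}
The kernels in Theorem \ref{t:non} are not radially monotone. It would be interesting to know whether positivity and monotonicity of the tail alone can replace exponential localization in Theorem \ref{t:un}.

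\end{document}
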